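# Sharp rates and the effective sample size for empirical Bayes under correlated Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhang proved that the composite marginal likelihood estimator in the correlated Gaussian sequence model has squared Hellinger error $(\log n)^{O(1)}/n_*$, where $n_*=n/\|R\|_{\rm op}$ and $R$ is the noise correlation matrix. For priors with lighter than Gaussian tails we improve this to $\log n_*/(n_*\log\log n_*)$. We prove a matching minimax lower bound when $\log n\le\|R\|_{\rm op}\le n^{1-a}$. For equal variances we show that $n_*$ can be replaced by a quantity $n_\circ\in[n_*,n_*^2]$, which determines the error for every individual $R$ up to the logarithmic factor. We also answer Han and Zhang's question on the Wasserstein rate for bounded priors.

## 1. Results

### 1.1 Setting

We use the model of Han and Zhang [HZ]:
$$U_i=\beta_i+\sigma_iZ_i,\qquad i=1,\dots,n.$$
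The $\beta_i$ are i.i.d. with law $G_0$ and independent of $Z\sim N(0,R)$, where $R=(\rho_{ij})$ is an arbitrary correlation matrix. Fix $M\ge2$ and $\alpha\in(0,\infty]$. We assume throughout that
$$\sigma_i^2\in[1/M,M],\qquad \int e^{|\theta/M|^\alpha}G_0(d\theta)\le M .$$
For $\alpha=\infty$ the second condition means $\operatorname{supp}G_0\subset[-M,M]$. Unless stated otherwise, constants depend only on $(M,\alpha)$.

Let $\varphi_s$ be the $N(0,s^2)$ density, $p_G(i,x)=\int\varphi_{\sigma_i}(x-\theta)G(d\theta)$, and $p_0=p_{G_0}$. The loss is
$$d^2(G,G_0)=\frac1{2n}\sum_i\int\Big(\sqrt{p_G(i,x)}-\sqrt{p_0(i,x)}\Big)^2dx .$$
A *$\delta$-CML estimator* $\hat G$ maximizes $n^{-1}\sum_i\log p_G(i,U_i)$ to within $\delta$ over all probability measures $G$ on $\mathbb R$. It is *exact* if $\delta=0$.

Put $n_*=n/\|R\|_{\rm op}$. For $N\ge e^e$ let
$$k_\alpha(N)=\begin{cases}\log N/\log\log N,&2<\alpha\le\infty,\\ (\log N)^{1/2+1/\alpha},&0<\alpha\le2,\end{cases}$$
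and let $k_\alpha(N)=k_\alpha(e^e)$ for smaller $N$. This function is nondecreasing.

### 1.2 Previous results

**Correlated noise.** Theorem 2.1 of [HZ] gives $d^2\le(n_*^{-1}+\delta)(\log n)^c$ with probability $1-O(n^{-D})$, for an unspecified exponent $c$. It requires $n_*\ge(\log n)^c$ and a bound on the support of $\hat G$. Their minimax lower bound has order $1/n_*$. They also obtain the Wasserstein rate $(\log n_*)^{-1/2}$, and ask in Remark 1(4) whether the estimator attains the faster optimal $W_1$ rate for bounded priors.

Chen, Deb and Ignatiadis [CDI] treat bounded priors and approximately Gaussian correlated data, also with polylogarithmic losses. Zhang [Z26], which I know only from its description in [HZ], obtains second-moment estimates in a homoscedastic Gaussian copula model.

**Independent noise.** With unequal variances, the best bound I know for bounded or sub-Gaussian priors is $(\log n)^2/n$ [J, SGS]. With equal variances, sharp rates were found in 2026. Chen and Wu [CW] proved that the minimax rate for bounded priors is $k_\infty(n)/n$. Hundrieser and Manole [HM] proved that maximum likelihood attains this rate, and the minimax rate $(\log n)/n$ for sub-Gaussian priors. (I quote these statements from later accounts of [HM].) Wang and Li [WL] extended the sub-Gaussian result, and its bracketing-entropy proof, to higher dimensions. These special cases are not claimed as new here.

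### 1.3 New results

**Theorem 1.** For all $n$, $R$ and $\delta,t\ge0$, every $\delta$-CML estimator satisfies
$$\mathbb P\Big\{d^2(\hat G,G_0)>C\Big(\frac{k_\alpha(n_*)+t}{n_*}+\delta\Big)\Big\}\le e^{-t}.$$

The bound depends on $n$ only through $n_*$, and there is no condition on $n_*$ or on the support of $\hat G$. Taking $t=D\log n$ recovers the Hellinger bound of [HZ].

**Theorem 2.** Let $\sigma_i\equiv1$ and $a\in(0,1)$. There is $c_a>0$ such that, for all large $n$ and all $\kappa\in[\log n,n^{1-a}]$,
$$\inf_{\tilde G}\ \sup_{\operatorname{supp}G_0\subset[-1,1],\ \|R\|_{\rm op}\le\kappa}\ \mathbb P\Big\{d^2(\tilde G,G_0)\ge c_a\frac{k_\infty(n/\kappa)}{n/\kappa}\Big\}\ge\frac18 .$$
As in [HZ], the infimum is over all functions of the data, so $R$ is unknown.

For $\alpha>2$ and $\kappa$ in this range, Theorems 1 and 2 determine the minimax rate up to constants, and the CML estimator attains it.

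For an individual matrix, $n_*$ can be too pessimistic. Define
$$n_\circ=\frac{n^2}{\max\big\{\sum_{i,j}\rho_{ij},\ \sum_{i,j}\rho_{ij}^2\big\}} .$$
Both sums are at most $n\|R\|_{\rm op}$, and the second is at least $\max(n,\|R\|_{\rm op}^2)$. Hence $n_*\le n_\circ\le\min(n,n_*^2)$.

**Theorem 3.** Suppose the $\sigma_i$ are equal.

(a) For all $n$, $R$, $\delta\ge0$ and $t\ge1$, every $\delta$-CML estimator satisfies
$$\mathbb P\Big\{d^2(\hat G,G_0)>C\Big(t\,\frac{k_\alpha(n_\circ)}{n_\circ}+\delta\Big)\Big\}\le\frac1t .$$

(b) For every $R$ and every admissible $G_0$, an exact CML estimator satisfies $\mathbb P\{d^2(\hat G,G_0)\ge c/n_\circ\}\ge c$.

The gain over [HZ] can be polynomial. For $\rho_{ij}=(-1)^{i-j}(1+|i-j|)^{-b}$ with $0<b<1/2$, we have $n_*\asymp n^b$ and $n_\circ\asymp n^{2b}$.

**Theorem 4.** Let $\alpha>2$ and $N=n_*$. If the $\sigma_i$ are equal, one may take $N=n_\circ$. An exact CML estimator satisfies
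$$\mathbb E\,W_1(\hat G,G_0)\le C\,k_\alpha(N)^{-(1-1/\alpha)}.$$

For bounded priors this is $\log\log N/\log N$, the optimal rate for $N$ independent observations [WY]. This answers the question of [HZ].

I do not prove that the logarithmic factor is necessary under dependence when $\alpha\le2$, when $1\ll\kappa<\log n$, or when $\kappa=n^{1-o(1)}$.

## 2. Localization

For functions $F(i,x)$ write
$$\int F=\frac1n\sum_i\int F(i,x)\,dx,\qquad PF=\int Fp_0,\qquad P_nF=\frac1n\sum_iF(i,U_i),\qquad X=P_n-P,$$
and $\|F\|^2=PF^2$. For $g\ge-3/2$ put
$$\psi(g)=\frac g{2+g},\qquad q(g)=\frac{g^2}{2+g}.$$
Then $\psi$ is concave and $8$-Lipschitz, $q$ is convex, and
$$|\psi|\le3,\qquad\psi^2\le2q,\qquad2\psi=g-q,\qquad2+g\le4+q .$$

Let $g_G=p_G/p_0-1$, $\psi_G=\psi(g_G)\in[-1,1]$ and $D(G)=Pq(g_G)$. Then $2d^2\le D\le4d^2$ and $P\psi_G=-D(G)/2$. Define
$$\mathcal G_r=\{G:D(G)\le r\},\qquad \mathsf Z_r=\sup_{G\in\mathcal G_r}X\psi_G .$$
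The first lemma is a standard use of convexity; compare [vdG].

**Lemma 5.** If $r\ge4\delta$ and $D(\hat G)>r$, then $\mathsf Z_r\ge r/4$.

*Proof.* Comparing $\hat G$ with $(\hat G+G_0)/2$ gives $-\delta\le P_n\log(1+\psi_{\hat G})\le P_n\psi_{\hat G}$. Choose $s\in[0,1]$ such that $G=(1-s)G_0+s\hat G$ has $D(G)=r$. Concavity gives $\psi_G\ge s\psi_{\hat G}$, so $X\psi_G\ge r/2-\delta$. ∎

In Sections 2–6 we take $r\le r_0(M,\alpha)$, with $r_0$ small enough for all comparisons of orders of magnitude. Set
$$L=\log(1/r),\qquad k=k_\alpha(1/r),\qquad B=C_0L^{1/(\alpha\wedge2)},$$
where $C_0\ge1$ is so large that $P(|x|>B/2)\le r^3$ and $e^{-B^2/(2M)}\le r^4$.

For $G\in\mathcal G_r$ and $T\ge0$, Cauchy–Schwarz and $2+g\le4+q$ give
$$P(|g_G|T)\le\sqrt r\,\big(2\|T\|+\sqrt r\,\|T\|_\infty\big).\tag{1}$$
Taking $T=1_{\{|x|>2B\}}$ yields
$$G(|\theta|>2B)\le2\int_{|x|>2B}p_G\le3r.\tag{2}$$

## 3. Finite-dimensional approximation

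**Proposition 6.**

(a) There is a linear space $V_0$ of dimension $O(B\sqrt L)$ such that every $G$ has an approximant $v_0\in V_0$ with $|g_G-v_0|\le r^3/p_0$ on $\{|x|\le B\}$.

(b) There are a linear space $V$ of dimension $O(k)$ and a function $\Gamma$ with values in $[0,\infty]$ such that
$$P(\Gamma\wedge1)^2\le re^{-\sqrt L}$$
and every $G\in\mathcal G_r$ has an approximant $v\in V$ with $|g_G-v|\le\Gamma$.

*Proof of (a), and of (b) for $\alpha\le2$.* This is the usual Taylor approximation, as in [Z09]. On $|x|\le B$, the mass of $G$ outside $[-2B,2B]$ contributes at most $\sqrt M r^4$ to $p_G$.

Cover $[-2B,2B]$ by $O(B/\sqrt L)$ intervals of half-length $\sqrt L$. We have $|\varphi_{\sigma_i}(x-z)|\le\sqrt M e^{M(\operatorname{Im}z)^2/2}$. By Cauchy's estimate on discs of radius $2\sqrt L$, a Taylor polynomial in $\theta$ of degree $O(L)$ approximates $\varphi_{\sigma_i}(x-\theta)$ within $r^4$ on each interval. Let $V_0$ be spanned by $1$ and the Taylor coefficients divided by $p_0$. This proves (a).

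If $\alpha\le2$, then $B\sqrt L\asymp k$. Take $V=V_0$, with $\Gamma=r^3/p_0$ on $|x|\le B$ and $\Gamma=\infty$ elsewhere. Then $P(\Gamma\wedge1)^2\le(2B+1)r^3$. ∎

The case $\alpha>2$ is harder, because $G$ is unconstrained. We begin with a partition lemma, which is used again in Section 5.

**Lemma 7.** Let $F$ be convex and $O(B)$-Lipschitz on $[-4B,4B]$, and let $1\le S\le B^2$. Then $[-2B,2B]$ can be partitioned into $O(B/\sqrt S)$ intervals such that each has half-length $\ell\le\sqrt S$ and satisfies
$$0\le F(x_0+z)-F(x_0)-bz\le S\qquad(|z|\le2\ell).$$
Here $x_0$ is its centre and $b$ is a subgradient of $F$ at $x_0$.

*Proof.* Start with $\lceil2B/\sqrt S\rceil$ equal intervals. Repeatedly bisect every interval with $F(x_0+2\ell)+F(x_0-2\ell)-2F(x_0)>S$. Across the double of such an interval, the slope of $F$ increases by more than $S/(2\ell)$. The doubles in one generation have bounded overlap, so at most $CB\ell/S$ intervals of half-length $\ell$ are bisected. The process therefore stops after $O(B/\sqrt S)$ bisections. On a final interval, the displayed function is convex and nonnegative, and its values at $\pm2\ell$ sum to at most $S$. ∎

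For the rest of this section $\alpha>2$, so $B=C_0\sqrt L$. Let $W=\{|x|\le4B\}$ and $\gamma(i,x)=\varphi_{\sigma_i}(x)$. Jensen's and Young's inequalities give
$$e^{-C(1+|x|)}\le p_0/\gamma\le Ce^{C|x|^{\alpha'}},\qquad \alpha'=(1-1/\alpha)^{-1}\in[1,2).$$
Hence $e^{-S}\le p_0/\gamma\le e^S$ on $W$, where $S=CL^{\alpha'/2}$. Note that $\sqrt L\le S=o(k)$ and $B\sqrt S=o(k)$.

Call $T\ge0$ *admissible* if it vanishes off $W$, $\|T\|\le1$, and $\|T\|_\infty\le r^{-1/2}$. Define
$$\|f\|_*=\sup_{T\text{ admissible}}P(|f|T)\le\min\big(\|f1_W\|,\ r^{-1/2}P|f|\big).$$
This seminorm is monotone in $|f|$. By (1), $\|g_G\|_*\le3\sqrt r$ on $\mathcal G_r$. Conversely, for $f\ge0$ and $\eta\le1$,
$$\|f\|_*\le\eta\sqrt r\quad\Longrightarrow\quad\|(f\wedge1)1_W\|^2\le\eta r.\tag{3}$$
To see this, put $y=\|(f\wedge1)1_W\|$ and test with $T=(f\wedge1)1_W/\max(y,\sqrt r)$.

For a signed measure $\nu$ write $u_\nu=p_\nu/p_0$ and $m_j(\nu)=\int\theta^j\nu(d\theta)$.

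**Lemma 8.** There are a space $V_1$ of dimension $O(B\sqrt S)$ and a function $\Gamma_1\ge0$ with $\|\Gamma_1\|_*\le e^{-8S}$ such that the following holds. For every finite positive measure $H$ on $[-2B,2B]$, some $v\in V_1$ satisfies $|u_H-v|\le\|u_H\|_*\Gamma_1$.

*Proof.* Put
$$f_\theta=e^{M\theta^2/2}u_{\delta_\theta}=\frac\gamma{p_0}\exp\Big\{\frac{x\theta}{\sigma_i^2}+\frac{(M-\sigma_i^{-2})\theta^2}2\Big\}.$$
This is log-convex in $\theta$, and on $W$ its logarithm is $O(B)$-Lipschitz for $|\theta|\le4B$. By Hölder's inequality, $F(\theta)=\log\|f_\theta\|_*$ is convex, and it is $O(B)$-Lipschitz there too. Apply Lemma 7.

On one interval $I$ set $\chi_z=f_{x_0+z}e^{-F(x_0)-bz}$. Then $\|\chi_0\|_*=1$, and $\|\chi_z\|_*\le e^S$ for real $|z|\le2\ell$. For complex $|z|\le2\ell$,
$$|\chi_z|\le\chi_{\operatorname{Re}z}\le\chi_{-2\ell}+\chi_{2\ell}=:\Gamma_I .$$
So the first $m$ Taylor terms approximate $\chi_z$ within $2^{1-m}\Gamma_I$ for $|z|\le\ell$.

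Write $u_{H|_I}=\int\chi_z\,w(dz)$ with $w\ge0$. Choose an admissible $T$ with $P(T\chi_0)\ge1/2$. Since $\chi_0^2\le\chi_z\chi_{-z}$,
$$\tfrac14\le P(T\chi_z)\,P(T\chi_{-z})\le e^SP(T\chi_z).$$
Integrating shows that $w$ has mass at most $4e^S\|u_H\|_*$. This step uses the positivity of $H$.

Take $m=\lceil16S\rceil$ and $\Gamma_1=2^{3-m}e^S\sum_I\Gamma_I$, and let $V_1$ be spanned by the Taylor coefficients. ∎

Let $He_j$ be the Hermite polynomials. From $He_j(y)=\mathbb E(y+\mathrm i\xi)^j$ with $\xi\sim N(0,1)$ we get
$$|He_j(y)|\le(|y|+\sqrt j)^j.\tag{4}$$
Put
$$h_j=\frac{\sigma_i^{-j}He_j(x/\sigma_i)}{j!},\qquad w_j^2=\int h_j^2\gamma=\frac1{j!\,n}\sum_i\sigma_i^{-2j}.$$
Then $\int h_jp_\nu=w_j^2m_j(\nu)$, and $p_\nu=\gamma\sum_jm_j(\nu)h_j$ for compactly supported $\nu$. Also
$$\frac1{Mj}\le\frac{w_j^2}{w_{j-1}^2}\le\frac Mj.\tag{5}$$

**Lemma 9.** Let $G\in\mathcal G_r$, $G'=G|_{[-2B,2B]}$ and $\nu=G'-G_0$. Then $\|u_\nu\|_*\le6\sqrt r$. For any fixed $C_1$ and $r$ small enough,
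$$w_j|m_j(\nu)|\le e^S\sqrt r\qquad(0\le j\le C_1k).$$

*Proof.* The first claim follows from $\|g_G\|_*\le3\sqrt r$ and (2).

Fix a constant $\epsilon\le\min\{1/(64C_0^2),1/(16M)\}$ with $Pe^{2\epsilon x^2}\le C$. By (4), (5) and $|x|^j/\sqrt{j!}\le(2\epsilon)^{-j/2}e^{\epsilon x^2}$,
$$|h_j|\le w_jC^je^{\epsilon x^2}\le w_jr^{-1/4}e^{\epsilon x^2}.$$
On $W$ this is at most $w_jr^{-1/2}$. Moreover $\|h_j1_W\|\le e^{S/2}w_j$. Thus $|h_j|1_W/(e^{S/2}w_j)$ is admissible, and $\int_W|h_jp_\nu|\le6e^{S/2}w_j\sqrt r$.

Off $W$ we have $p_{G'}\le\sqrt Me^{-x^2/(8M)}$, and Cauchy–Schwarz gives $P(e^{\epsilon x^2}1_{W^c})\le Cr^{3/2}$. Hence $\int_{W^c}|h_jp_\nu|\le w_jr$. Add the two bounds and divide by $w_j$. ∎

*Proof of Proposition 6(b) for $\alpha>2$.* Let $\tau^2=C_2k$ and $J=\lceil4M\tau^2\rceil$. Let $K$ maximize $w_j\tau^j$ over even $j$. By (5), $\tau^2/M-2\le K\le M\tau^2+2$, and
$$w_j\tau^{j-K}\le\sqrt M\,\tau\,2^{-(j-J)_+}w_K\qquad(j\ge0).\tag{6}$$
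The tail assumption gives $w_Km_K(G_0)\le(CK^{1/\alpha-1/2})^K$, which is at most $r$ if $C_2$ is large. By Lemma 9,
$$w_Km_K(G'+G_0)\le2e^S\sqrt r .$$

Let $\nu_1=\nu|_{[-\tau,\tau]}$. For every $j$,
$$|m_j(\nu_1)|\le|m_j(\nu)|1_{\{j\le K\}}+\tau^{j-K}m_K(G'+G_0).$$
Together with (6) and Lemma 9, this gives $w_j|m_j(\nu_1)|\le e^{2S}\sqrt r\,2^{-(j-J)_+}$.

We have $u_{\nu_1}=\sum_jw_jm_j(\nu_1)e_j$, where $e_j=\gamma h_j/(w_jp_0)$ satisfies $\|e_j\|_*\le e^{S/2}$. Therefore $\|u_{\nu_1}\|_*\le e^{3S}\sqrt r$. The part of the series with $j\ge2J$ is dominated by
$$\Gamma_2=e^{2S}\sqrt r\sum_{j\ge2J}2^{J-j}|e_j|,\qquad\|\Gamma_2\|_*\le e^{3S}2^{-J}\sqrt r .$$

Let $H$ and $H_0$ be the restrictions of $G'$ and $G_0$ to $\{|\theta|>\tau\}$. Since $\alpha>2$, the mass of $H_0$ is at most $r^3$, so $\|u_{H_0}\|_*\le r$. From $u_\nu=u_{\nu_1}+u_H-u_{H_0}$ we get $\|u_H\|_*\le e^{4S}\sqrt r$. Finally, $g_G=u_\nu+u_{G-G'}$, and $u_{G-G'}\le r^3/p_0$ on $|x|\le B$.

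Take $V=V_1+\operatorname{span}\{e_j:j<2J\}$, which has dimension $O(k)$. Set
$$\Gamma=e^{4S}\sqrt r\,\Gamma_1+\Gamma_2+u_{H_0}+r^3/p_0\quad\text{on }|x|\le B,$$
and $\Gamma=\infty$ elsewhere. Neither $V$ nor $\Gamma$ depends on $G$. Since $S=o(J)$, we have $\|\Gamma1_{\{|x|\le B\}}\|_*\le e^{-2S}\sqrt r$. By (3), $P(\Gamma\wedge1)^2\le e^{-2S}r+r^3$. ∎

## 4. Proof of Theorem 1

Let $\kappa=\|R\|_{\rm op}$ and $N=n_*$. By [CDP, Theorem 1], since $R\preceq\kappa I$,
$$\mathbb E\prod_if_i(Z_i)\le\prod_i\big(\mathbb Ef_i(Z_i)^\kappa\big)^{1/\kappa}\qquad\text{for }f_i\ge0 .$$
As observed in [HZ], conditioning on $\beta$ and applying Jensen's inequality gives the same statement with $U_i$ in place of $Z_i$. The AM–GM inequality then yields $\mathbb Ee^{NP_nF}\le(Pe^F)^N$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
$$\mathbb Ee^{NXF}\le e^{N\|F\|^2}\qquad\text{whenever }|F|\le1.\tag{7}$$

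The next lemma takes the place of bracketing entropy. Its volume comparison is borrowed from the analysis of universal portfolios [BK].

**Lemma 10.** Let $\mathcal K$ be a convex set of functions $v\ge-3/2$ with $Pq(v)\le4r$, contained in a linear space of dimension $m$. Then
$$\mathbb P\Big\{\sup_{v\in\mathcal K}X\psi(v)\ge r/8\Big\}\le2^{12m}\exp(-2^{-15}Nr).$$

*Proof.* Since $|v|\le2+q(v)$, the set $\mathcal K$ is bounded in $L^1(P)$. After deleting one null set, which almost surely contains no observation, $P|\cdot|$ is a norm on its span. Let $\pi$ be the uniform distribution on $\mathcal K$, relative to its affine hull, and put $\bar\psi=\int\psi(w)\pi(dw)$.

Let $\epsilon=2^{-12}$ and $v_w=(1-\epsilon)v+\epsilon w$. Direct calculation gives
$$\psi(v_w)-(1-\epsilon)\psi(v)-\epsilon\psi(w)=\frac{2\epsilon(1-\epsilon)(v-w)^2}{(2+v)(2+w)(2+v_w)} .$$
Since $2+v_w\ge(1-\epsilon)(2+v)$, this lies between $0$ and $16\epsilon(q(v)+q(w))$. Use the lower bound under $P_n$ and the upper bound under $P$, and average over $w$:
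$$(1-\epsilon)X\psi(v)-128\epsilon r\le\int X\big(\psi(v_w)-\epsilon\bar\psi\big)\,\pi(dw).$$

The map $w\mapsto v_w$ is a homothety of ratio $\epsilon$ from $\mathcal K$ into itself. The image of $\pi$ is therefore at most $\epsilon^{-m}\pi$. With $\lambda=2^{-10}$, Jensen's inequality gives
$$e^{\lambda N[(1-\epsilon)X\psi(v)-128\epsilon r]}\le\epsilon^{-m}\int e^{\lambda NX(\psi(w)-\epsilon\bar\psi)}\,\pi(dw).$$

The right side does not depend on $v$. We have $|\psi(w)-\epsilon\bar\psi|\le6$ and $\|\psi(w)-\epsilon\bar\psi\|^2\le32r$, so by (7) its expectation is at most $\epsilon^{-m}e^{\lambda Nr/32}$. On the event in the lemma it is at least $e^{\lambda Nr/16}$. Apply Markov's inequality. ∎

Now let $1/N\le r\le r_0$ and $\eta=e^{-\sqrt L/3}$, and put
$$A=\{|x|\le B,\ p_0\ge r^{3/2},\ \Gamma\le\eta\}.$$
By Proposition 6, $P(A^c)\le2\eta r$ and $\|\Gamma1_A\|^2\le\eta^3r$. For $G\in\mathcal G_r$ with approximant $v_G\in V$, write
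$$\psi_G=\psi(v_G1_A)+\psi_G1_{A^c}+\omega_G,\qquad|\omega_G|\le8\Gamma1_A .$$

*First term.* On $A$ we have $v_G\ge-1-\eta$ and $q(v_G)\le3q(g_G)+3\Gamma^2$. So $Pq(v_G1_A)\le4r$. Lemma 10 applies to the convex hull of these functions, with $m=O(k)$.

*Second term.* We have $X(\psi_G1_{A^c})\le X1_{A^c}+4\eta r$. By (7), this is less than $r/16$ except with probability $e^{-cNr}$.

*Third term.* On $A$, each $g_G$ is within $r^{3/2}$ of an element of $V_0$. That element and $v_G$ are both bounded there by $Cr^{-3/2}$. Cover the corresponding sup-norm balls of $V_0$ and $V$ at radius $r^{3/2}$. This splits $\{\omega_G\}$ into $\exp(O(BL^{3/2}))$ sets of sup-norm diameter $O(r^{3/2})$.

For one representative $\omega$ of each set, apply (7) to $\omega/(8\eta)$:
$$\mathbb P\{X\omega\ge r/32\}\le\exp\{-Nr/(256\eta)+\eta Nr\}.$$
Since $Nr\ge1$ and $1/\eta$ exceeds every power of $L$, a union bound gives $\sup_GX\omega_G<r/16$ except with probability $e^{-Nr}$.

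Altogether, using $k\le k_\alpha(N)$,
$$\mathbb P\{\mathsf Z_r\ge r/4\}\le3\exp\{Ck_\alpha(N)-cNr\}.$$
Take $r=C'[(k_\alpha(N)+t)/N+\delta]$ with $C'$ large. If $r\le r_0$, Lemma 5 gives $\mathbb P\{D(\hat G)>r\}\le e^{-t}$. Otherwise $d^2\le1<r/r_0$. ∎

## 5. Proof of Theorem 3

Rescale so that $\sigma_i\equiv1$, enlarging $M$, and put $N=n_\circ$. All functions now depend on $x$ alone; apply Proposition 6 with $n=1$.

We use Mehler's expansion, as in [E]. For $F\in L^2(P)$, let $c_l$ be the orthonormal Hermite coefficients of $z\mapsto\mathbb EF(\beta_1+z)$. Put $a_l=n^{-2}\sum_{i,j}\rho_{ij}^l$. Then
$$\mathbb E(XF)^2=\frac1n\Big(\operatorname{Var}_PF-\sum_{l\ge1}c_l^2\Big)+\sum_{l\ge1}c_l^2a_l\le\frac{\|F\|^2}N.\tag{8}$$
The inequality holds because the bracket is nonnegative, $1/n\le a_2$, and $a_l\le a_2$ for $l\ge2$.

Expanding in an orthonormal basis, every finite-dimensional $E\subset L^2(P)$ satisfies
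$$\mathbb E\sup_{v\in E,\ \|v\|\le1}(Xv)^2\le\frac{\dim E}N.\tag{9}$$

### 5.1 Cells

The function $\log p_0+x^2/2$ is convex and is $O(B^2)$ on $[-5B,5B]$. It is therefore $O(B)$-Lipschitz on $[-4B,4B]$. Lemma 7 with $S=1$ gives $O(B)$ intervals of half-length $\ell\le1$. On the double of each, $\log p_0$ is within $3$ of an affine function with slope $b=O(B)$.

Cut each interval into $\lceil3+\ell|b|\rceil$ equal *cells*. For a cell $J$, let $\ell_J$ be its half-length and $tJ$ its concentric dilate. Then:

1. There are $O(B^2)$ cells.
2. We have $p_0\asymp P(J)/\ell_J$ on $4J$.
3. For each $y$, only $O(B)$ cells have $\log P(J)\in[y,y+1]$.

For the third property, an interval with $\ell|b|\le1$ has at most four cells. In any other interval, the values $\log P(J)$ are within $O(1)$ of an arithmetic progression with step at least $2/5$.

Put $[f]_J=\sup_J|f|+\ell_J\sup_J|f'|$. If $x_J$ is the left endpoint of $J$, then
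$$f1_J=f(x_J)1_J+\int_Jf'(t)1_{J\cap(t,\infty)}\,dt .$$
By (8), $|X(f1_J)|\le\xi_J\sqrt{P(J)}\,[f]_J$, where $\xi_J$ does not depend on $f$ and $\mathbb E\xi_J^2\le9/N$. For a family $\mathcal J$ of cells with union $A$, it follows that
$$|X(f1_A)|^2\le\sum_{J\in\mathcal J}\xi_J^2\cdot\sum_{J\in\mathcal J}P(J)[f]_J^2.\tag{10}$$

**Lemma 11.** Let $G\in\mathcal G_r$, $D_J=P(q(g_G)1_J)$ and $\Lambda_J=\log L+|\log(P(J)/r)|$. Then
$$P(J)[\psi_G]_J^2\le C\Lambda_J^8\,(D_J+r/B^2).$$

*Proof.* Write $\ell=\ell_J$, $\bar p=P(J)/\ell$, $y=1+r/P(J)$ and $p_\pm=p_G\pm p_0$. From $2+g\le4+q$ we get $\int_{4J}p_+\le Cy\bar p\ell$. Convexity of $\log p_++x^2/2$ gives
$$p_+(x)\le\tfrac12e^{t^2/2}\big(p_+(x+t)+p_+(x-t)\big).$$
Averaging over $|t|\le\ell$ shows that $c\bar p\le p_+\le Cy\bar p$ on $3J$. By the same convexity, $\ell|(\log p_+)'|\le C\log(ey)$ on $J$. Likewise $\ell|(\log p_0)'|\le C$ on $J$. Since $\psi_G=1-2p_0/p_+$, we obtain
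$$[\psi_G]_J\le C\Lambda_J.\tag{11}$$

The function $p_-$ is entire, and $|p_-(x+\mathrm it)|\le e^{t^2/2}p_+(x)$. Apply Cauchy's estimate on the disc with diameter $3J$. It gives a polynomial $Q$ of degree $s=O(\Lambda_J)$ with
$$[p_-/\bar p-Q]_J\le Cy2^{-s}\le\epsilon_J:=B^{-1}\sqrt{r/P(J)} .$$
Markov's polynomial inequality says $\ell\sup_J|Q'|\le s^2\sup_J|Q|$. It implies $\sup_J|Q|\le Cs^2\ell^{-1}\int_J|Q|$. With $u=P(|g_G|1_J)/P(J)$, we get
$$[\psi_G]_J\le2[g_G]_J\le C[p_-/\bar p]_J\le C\Lambda_J^4(u+\epsilon_J).$$
By (11), we may replace $u$ here by $u\wedge1$. Cauchy–Schwarz gives $u^2\le(2+u)D_J/P(J)$, so $(u\wedge1)^2\le3D_J/P(J)$. ∎

### 5.2 Upper bound

We show that
$$\mathsf Z_r\le\xi+O(r/L),\qquad\mathbb E\xi^2\le Ckr/N.\tag{12}$$
Note that $\sum_J(D_J+r/B^2)\le Cr$. Split the line into three regions.

*Light region.* Let $A$ consist of $\{|x|>2B\}$ and the cells with $P(J)\le r/(BL)$. By property 3, $P(A)=O(r/L)$. Use $X(\psi_G1_A)\le|X1_A|+2P(A)$ and (8).

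*Intermediate region.* There are $O(B\log L)$ cells with $r/(BL)<P(J)\le B^{40}r$, and they have $\Lambda_J=O(\log L)$. By (10) and Lemma 11, the supremum of their contribution has second moment at most
$$CB(\log L)^9r/N\le Ckr/N .$$

*Heavy region.* Let $A$ be the union of the cells with $P(J)>B^{40}r$. Then $A\subset[-B,B]$, $p_0\ge r$ on $A$, and $\Lambda_J\le2B^2$. Lemma 11 gives
$$[\psi_G]_J^2\le CB^{-24},\qquad\sum_{J\subset A}P(J)[\psi_G]_J^2\le CB^{16}r .$$
The remainder $f=\psi_G-g_G/2=-\psi_G^2/(1-\psi_G)$ satisfies $[f]_J\le C[\psi_G]_J^2$. By (10), the supremum of its contribution has second moment at most $CB^{2+16-24}r/N$.

It remains to bound $X(g_G1_A)$. On $A$ we have $|g_G|\le1$, so $\|g_G1_A\|^2\le3r$. Let $A'=A\cap\{\Gamma\le1\}$, and let $v_0,v$ be the approximants from Proposition 6. Write
$$g_G1_A=v1_{A'}+(v_01_A-v1_{A'})+(g_G-v_0)1_A .$$
The first term has norm at most $3\sqrt r$ and lies in a fixed space of dimension $O(k)$. The third is bounded by $r^2$. Since $|g_G1_A-v1_{A'}|\le\Gamma\wedge1$, the second has norm at most $r^2+\sqrt r\,e^{-\sqrt L/2}$. It lies in a fixed space of dimension $O(B\sqrt L)$. Applying (9) to the first two terms proves (12).

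By Chebyshev's inequality, $\mathbb P\{\mathsf Z_r\ge r/4\}\le Ck/(Nr)$. Take $r=C'(tk_\alpha(N)/N+\delta)$ and conclude as in Section 4. This proves (a).

### 5.3 Lower bound

We first recall the optimality conditions for an exact maximizer [Li], allowing unequal variances. Put
$$\pi_i(\theta)=\frac{\varphi_{\sigma_i}(U_i-\theta)}{n\,p_{\hat G}(i,U_i)},\qquad\Phi=\sum_i\pi_i .$$
Differentiating the likelihood towards $\delta_\theta$ gives $\Phi\le1$. Since $\int\pi_i\,d\hat G=1/n$, we have $\Phi=1$, $\Phi'=0$ and $\Phi''\le0$ for $\hat G$-almost every $\theta$. The equation $\Phi'=0$ gives $|\theta|\le M^2\sum_i\pi_i(\theta)|U_i|$. By Jensen's inequality,
$$\int|\theta|^j\,d\hat G\le M^{2j}P_n|x|^j\qquad(j\ge1).\tag{13}$$

For $\sigma_i\equiv1$ the conditions read $\sum_i\pi_iU_i=\theta$ and $\sum_i\pi_iU_i^2\le\theta^2+1$. Integrating against $\hat G$ gives $P_nx^j\le\int x^jp_{\hat G}$ for $j=1,2$. By Cauchy–Schwarz and (13),
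$$X(x^j)\le\int x^j(p_{\hat G}-p_0)\le C\sqrt{D(\hat G)\,(1+P_nx^4)}.\tag{14}$$

Choose $j\in\{1,2\}$ with $a_j=1/N$, and put $Y=X(x^j)$. Then $\mathbb EY=0$, and the identity in (8) gives $\mathbb EY^2\ge1/N$.

The variable $Y$ is a linear combination, with bounded coefficients, of the centred averages of
$$Z_i,\quad Z_i^2,\quad\beta_i,\quad\beta_i^2,\quad(\beta_i-\mathbb E\beta_i)Z_i .$$
The first two have $L^4$ norm $O(N^{-1/2})$ by Gaussian hypercontractivity. Conditionally on $Z$, the other three are averages of independent centred variables, and their $L^4$ norms are $O(n^{-1/2})$. Thus $\mathbb EY^4\le C/N^2$.

Hölder's inequality now gives $\mathbb EY_+=\frac12\mathbb E|Y|\ge cN^{-1/2}$. By Paley–Zygmund, $\mathbb P\{Y\ge cN^{-1/2}\}\ge c$. Since $\mathbb EP_nx^4\le C$, Markov's inequality and (14) prove (b). ∎

## 6. Proof of Theorem 4

We combine Lemma 9 with the moment comparison method of [KV, WY]. By (13), $\mathbb E\,m_2(\hat G)\le C$, so we may assume $N$ is large. Take $r=N^{-1/2}$, so that $k\asymp k_\alpha(N)$.

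By Theorem 1 or Theorem 3, $\mathbb P\{\hat G\notin\mathcal G_r\}\le N^{-1/3}$. By Cauchy–Schwarz, this event contributes $O(N^{-1/6})$ to $\mathbb EW_1$.

Suppose $G=\hat G\in\mathcal G_r$. Let $s=\lfloor k/100\rfloor$ and $K=10s$. For $j\le K$, (5) gives $1/w_j\le(MK)^{K/2}\le r^{-1/10}$. Lemma 9 then gives $|m_j(G'-G_0)|\le r^{1/3}$. In particular,
$$m_K(G'+G_0)\le(A/2)^K\qquad\text{for some }A=CK^{1/\alpha}\ge1 .$$

Let $f$ be $1$-Lipschitz with $f(0)=0$. By Jackson's theorem, there is $Q(\theta)=\sum_{j\le s}b_j(\theta/A)^j$ with $|f-Q|\le CA/s$ on $[-A,A]$.

Bernstein's growth lemma says that a polynomial of degree $s$ bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^s$ on the unit circle. Hence $\sum_j|b_j|\le CA3^s$, and $|f-Q|\le CA3^s(\theta/A)^K$ for $|\theta|>A$. Therefore
$$\Big|\int f\,d(G'-G_0)\Big|\le\frac{CA}s+CA3^s\big(r^{1/3}+2^{-K}\big)\le Ck^{1/\alpha-1}.$$
By (2), $\int|f|\,d(G-G')\le\sqrt{3r\,m_2(G)}$. Take the supremum over $f$, and then expectations. ∎

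## 7. Proof of Theorem 2

This section has its own notation, and its constants depend on $a$. We use Hermite perturbations of the prior, as in [KG], and hide them in the block effects of a random correlation matrix. The first level of blocks absorbs the perturbation. Each later level absorbs the error left by the previous one.

Set
$$N=\lceil10n/\kappa\rceil,\quad L=\log N,\quad\epsilon=1/L,\quad K=\Big\lfloor\frac L{100\log L}\Big\rfloor,\quad m=\lceil4/a\rceil,\quad N_l=\lceil N^{1+(l-1)/4}\rceil .$$
Then $N_1=N$ and $N_m\ge n$. Also $e^{-cL^2}=o(n^{-2})$ for each $c>0$.

Let $\mathsf T$ denote convolution with $\varphi_\epsilon$. For $1\le l\le m+2$ put $s_l^2=1-(m+1-l)\epsilon^2$ and $\gamma_l=\varphi_{s_l}$. Then $\mathsf T\gamma_l=\gamma_{l+1}$, $\gamma_{m+1}=\varphi_1$, and $s_l^K\to1$.

**Step 1: the priors.** For $\tau\in\{\pm1\}^K$ and $\lambda=c_0/\sqrt N$, with $c_0\le1$ chosen later, define
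$$\mathsf D=\mathsf D_\tau=\lambda\sum_{j=1}^K\frac{\tau_j(-\partial_x)^j}{\sqrt{j!}},\qquad\text{so that}\qquad\frac{\mathsf D\varphi_s}{\varphi_s}(sy)=\lambda\sum_{j=1}^K\frac{\tau_jHe_j(y)}{s^j\sqrt{j!}} .$$
For $s\ge\epsilon$, (4) gives
$$\big(|\mathsf D\varphi_s|+|(\mathsf D\varphi_s)'|\big)(sy)\le\varphi_s(sy)\Pi(y),\qquad\Pi(y)=2\lambda K\big(L(|y|+L)\big)^{K+1}.\tag{15}$$
Since $L^K\le N^{0.01}$, we have $\Pi\le N^{-0.4}$ on $[-2L,2L]$. Likewise $\mathbb E\Pi(\xi)^2\le N^{-0.8}$ for any normal $\xi$ with $|\mathbb E\xi|\le2$ and variance at most $1$.

Let $G_\tau$ be the normalized restriction of $(1+\mathsf D)\varphi_\epsilon$ to $[-1,1]$. By (15) and Cauchy–Schwarz, it is a probability density within $O(n^{-2})$ of $(1+\mathsf D)\varphi_\epsilon$ in $L^1$.

Consequently $p_{G_\tau}$ is within $O(n^{-2})$ in $L^1$ of $\gamma_{m+2}+1_{[-L,L]}\mathsf D\gamma_{m+2}$. This function lies between $\frac12\gamma_{m+2}$ and $\frac32\gamma_{m+2}$. Orthogonality of the Hermite polynomials now gives
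$$d^2(G_\tau,G_{\tau'})\ge c\lambda^2\operatorname{Ham}(\tau,\tau'),\tag{16}$$
where Ham is Hamming distance. The truncations change $d$ by only $O(1/n)=o(\lambda)$.

**Step 2: the correlation matrix.** Each index $i$ independently chooses a uniform level $l\in\{1,\dots,m+1\}$. If $l\le m$, it also chooses a uniform block $b\le N_l$, and we set
$$Z_i=W_{lb}+\sqrt{1-s_l^2}\;\xi_i .$$
If $l=m+1$, set $Z_i=\xi_i$. Here $W_{lb}\sim\gamma_l$ and $\xi_i\sim N(0,1)$ are all independent.

Given the labels, $Z$ is Gaussian with unit variances, and $\|R\|_{\rm op}$ is at most the largest block size. The binomial tail bound and $\kappa\ge\log n$ give
$$\mathbb P\{\|R\|_{\rm op}>\kappa\}\le\sum_{l\le m}N_l\Big(\frac{en}{N_l\kappa}\Big)^\kappa\le mN(e/10)^\kappa\to0.\tag{17}$$

Let $\mathbb P_\tau$ be the law of the data under the prior $G_\tau$, with the labels averaged out. Let $\nu_l$ be the empirical measure of $(W_{lb})_b$. Given $W$, the data are i.i.d. with density
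$$Q=\frac1{m+1}\,G_\tau*\Big(\varphi_1+\sum_{l\le m}\mathsf T^{m+1-l}\nu_l\Big).$$

**Step 3: a coupling.** We generate $W$ jointly with a second array $W'$, one level at a time, together with functions $\Delta_l$ of integral zero. Start with $\Delta_1=(m+1)\mathsf D\gamma_1$. Call $\Delta_l$ *good* if

(i) $|\Delta_l|\le\zeta_l\gamma_l$ on $[-L,L]$, where $\zeta_l=N^{-0.4}L^{4l}$;

(ii) $\int_{|x|>L}|\Delta_l|\le n^{-2}$;

(iii) $\int_{-L}^L\Delta_l^2/\gamma_l\le N^{-0.3}/N_{l-1}$, required only for $l\ge2$.

By (15), $\Delta_1$ is good. If $\Delta_1,\dots,\Delta_l$ are good, let $\mu_l$ be $\gamma_l+\Delta_l1_{[-L,L]}$, normalized to be a probability density. Then
$$|\mu_l-\gamma_l|\le3\zeta_l\gamma_l,\qquad\|\mu_l-\gamma_l-\Delta_l\|_1=O(n^{-2}).$$
Otherwise let $\mu_l=\gamma_l$.

Given the past, draw $(W_{lb},W'_{lb})_{b\le N_l}$ i.i.d. from a maximal coupling of $\gamma_l$ and $\mu_l$. Thus $W$ has the law specified in Step 2. Let $\nu_l'$ be the empirical measure of $(W'_{lb})_b$, and set
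$$\Delta_{l+1}=\mathsf T\big[(1+\mathsf D)(\nu_l-\gamma_l)-(\nu_l'-\mu_l)\big].$$

We claim that $\Delta_1,\dots,\Delta_{m+1}$ are all good with probability $1-o(1)$, uniformly in $\tau$. Condition on a good past. Then $\Delta_{l+1}(x)$ is the centred average of $N_l$ independent copies of
$$Y(x)=(\mathsf D\varphi_\epsilon)(x-W_{l1})+\varphi_\epsilon(x-W_{l1})-\varphi_\epsilon(x-W'_{l1}).$$
On $\{W_{l1}\ne W'_{l1}\}$, the laws of the two variables have total density $|\mu_l-\gamma_l|\le3\zeta_l\gamma_l$. Moreover, for $f\ge0$,
$$\int f\Big(\frac{x-w}\epsilon\Big)\varphi_\epsilon(x-w)\gamma_l(w)\,dw=\gamma_{l+1}(x)\,\mathbb Ef(\xi),\qquad\xi\sim N\Big(\frac{\epsilon x}{s_{l+1}^2},\frac{s_l^2}{s_{l+1}^2}\Big).$$
These two facts, (15), and $\varphi_\epsilon\le L$ give, for $|x|\le L$,
$$\mathbb E|Y(x)|\le C\zeta_l\gamma_{l+1}(x),\qquad\mathbb E|Y'(x)|+\mathbb EY(x)^2\le CL\zeta_l\gamma_{l+1}(x).$$

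Apply $\sup_{[-L,L]}|f|\le\int_{-L}^L(|f|+|f'|)$ to $f=\Delta_{l+1}/\gamma_{l+1}$, and separately use the variance of an average. We obtain
$$\mathbb E\sup_{[-L,L]}\frac{|\Delta_{l+1}|}{\gamma_{l+1}}\le CL^2\zeta_l,\qquad\mathbb E\int_{-L}^L\frac{\Delta_{l+1}^2}{\gamma_{l+1}}\le\frac{CL^2\zeta_l}{N_l}.$$
By (15) and Cauchy–Schwarz, also $\mathbb E\int_{|x|>L}|\Delta_{l+1}|\le Ce^{-L^2/4}$. Markov's inequality proves (i)–(iii) with probability $1-o(1)$. Since $m$ is fixed, the claim follows.

**Step 4: reduction to $N$ observations.** Define
$$Q'=\frac1{m+1}\,\mathsf T\Big(\varphi_1+\sum_{l\le m}\mathsf T^{m+1-l}\nu_l'\Big)\ge\frac{\gamma_{m+2}}{m+1}.$$
The map $W'\mapsto Q'$ does not depend on $\tau$. On the good event, up to $L^1$ errors of order $n^{-2}$,
$$(m+1)(Q-Q')=\mathsf D\gamma_{m+2}+\sum_{l\le m}\mathsf T^{m+1-l}\big(\Delta_{l+1}+\mathsf D\gamma_{l+1}-\mathsf T\Delta_l\big)=\mathsf T\Delta_{m+1}.$$
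The sum telescopes, and we used $\mathsf T^{m+1}\Delta_1=(m+1)\mathsf D\gamma_{m+2}$.

Thus $Q-Q'=f_1+f_2$, where $f_1=\mathsf T(\Delta_{m+1}1_{[-L,L]})/(m+1)$ and $\|f_2\|_1=O(n^{-2})$. By Cauchy–Schwarz and (iii), $\int f_1^2/\gamma_{m+2}\le N^{-0.3}/n$. Comparing both densities with $(Q'+f_1)_+$ gives
$$\int\big(\sqrt Q-\sqrt{Q'}\big)^2\le2\|f_2\|_1+2\int f_1^2/Q'=o(1/n).$$
So $\mathbb P_\tau$ is within $o(1)$ of $\mathbb E[Q'^{\otimes n}]$ in total variation.

For $l\ge2$, condition (iii) gives $N_l\,\chi^2(\mu_l\|\gamma_l)\le CN^{-0.05}$ for every past. The density $\mu_1=\mu_{1,\tau}$ is deterministic. Hence the law of $W'$ is within $o(1)$ of
$$\mu_{1,\tau}^{\otimes N}\otimes\bigotimes_{l=2}^m\gamma_l^{\otimes N_l}.$$
It follows that
$$\operatorname{TV}(\mathbb P_\tau,\mathbb P_{\tau'})\le\operatorname{TV}\big(\mu_{1,\tau}^{\otimes N},\mu_{1,\tau'}^{\otimes N}\big)+o(1).$$
If $\operatorname{Ham}(\tau,\tau')=1$, the squared Hellinger distance between $\mu_{1,\tau}$ and $\mu_{1,\tau'}$ is at most $C\lambda^2$. For $c_0$ small, therefore, $\operatorname{TV}(\mathbb P_\tau,\mathbb P_{\tau'})\le1/2$.

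**Step 5: conclusion.** Given $\tilde G$, let $\hat\tau$ minimize $d(\tilde G,G_\tau)$. For uniformly random $\tau$, Assouad's lemma gives $\mathbb E\operatorname{Ham}(\hat\tau,\tau)\ge K/4$. Hence $\operatorname{Ham}(\hat\tau,\tau)\ge K/8$ with probability at least $1/7$. On that event, (16) and the triangle inequality give $d^2(\tilde G,G_\tau)\ge cK/N$.

By (17), there are a fixed $\tau$ and a fixed labelling with $\|R\|_{\rm op}\le\kappa$ for which this loss occurs with probability at least $1/8$. Finally, $K/N\asymp k_\infty(n/\kappa)/(n/\kappa)$. ∎
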